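\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\DM}{{\rm DM}}
\newcommand{\KC}{{\rm KC}}
\newcommand{\et}{{\rm et}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\holim}{\operatorname{holim}}

\title{On the higher congruence kernels of integral group rings}
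\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19B37, 19D50, 19F27; 20C05, 14F42}
\keywords{Congruence Subgroup Problem; Integral group rings; Division algebras; Hasse principle}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. The Congruence Subgroup Problem for the groups $\SL_N(\Z G)$, with $N$ large, is the degree one case of the problem of comparing the $K$-theory of $\Z G$ with that of its $p$-adic and real completions. The difference is measured by a sequence of groups $C_n(\Z G)$, the higher congruence kernels. We calculate them for every finite group $G$ and every $n\ge 1$, and more generally for every order in a semisimple rational algebra. No prime and no simple component is excluded. The answer depends only on the character fields of $G$, and not on the Schur indices. The division algebras are handled by a Hasse principle for motives, which we deduce from a theorem of Jannsen. In an appendix we show that the ordinary congruence kernel of each simple component, exceptional or not, is the closed normal closure of one element in the arithmetic completion.
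\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Lambda$ is a $\Z$-order such that $A=\Q\otimes\Lambda$ is semisimple. The example we have in mind is the integral group ring $\Z G$ of a finite group $G$. We write $\Lambda_p=\Z_p\otimes\Lambda$ for a prime $p$, and $\Lambda_\infty=\R\otimes\Lambda$. Let $\SL_N(\Lambda)$ be the group of $N\times N$ matrices over $\Lambda$ of reduced norm one. It has a profinite completion, and a coarser completion defined by reduction modulo the positive integers. The kernel of the map between them is the \emph{congruence kernel}, and the \emph{Congruence Subgroup Problem} asks for its calculation.

Caicedo and del R\'{\i}o \cite{CR} studied this problem for the group of units $\U(\Z G)$. They found the minimal groups $G$ for which $\Q G$ has an \emph{exceptional} simple component. Some exceptional components are two-by-two matrix rings, which make the kernel infinite; see \cite{CRZ,CJT} for later work on them. The others are non-commutative division algebras, and for those the question is left undecided in \cite{CR}.

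For large $N$ there are no exceptions. The congruence kernel of $\SL_N(\Lambda)$ is then a product of groups of roots of unity of the centres of the simple components of $A$ \cite{BMS,BR,PR1}. This calculation is the global ingredient in Oliver's description of the Whitehead groups of finite groups \cite{Oliver}, because it measures the difference between $K_1(\Z G)$ and the groups $K_1(\Z_pG)$.

In this paper we do the same in every degree. For a ring $R$, let $\widehat K(R)$ be the profinite completion of the $K$-theory spectrum of $R$, and let $\widehat K_n(R)$ be its homotopy groups. We set
$$\CC(\Lambda)=\fib\Big(\widehat K(\Lambda)\longrightarrow\prod_{p\le\infty}\widehat K(\Lambda_p)\Big)
\quad\text{and}\quad C_n(\Lambda)=\pi_n\,\CC(\Lambda),$$
where $\fib$ is the homotopy fibre. We call $C_n(\Lambda)$ the \emph{$n$-th congruence kernel} of $\Lambda$. By definition there is an exact sequence
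\begin{equation}\label{LES}
\widehat K_{n+1}(\Lambda)\to\prod_{p\le\infty}\widehat K_{n+1}(\Lambda_p)\to C_n(\Lambda)\to
\widehat K_n(\Lambda)\to\prod_{p\le\infty}\widehat K_n(\Lambda_p).
\end{equation}
For $n=1$ this is Oliver's sequence with the archimedean place added, as in Moore's reciprocity law \cite{Moore}.

Groups of this kind were introduced for rings of integers by Calegari \cite{Calegari}, to study the stable homology of congruence subgroups. Blumberg and Mandell \cite{BM} described them by Poitou--Tate duality, and Cho \cite{Cho} treated the prime $2$. The commutative case of our theorem is a variant of their results, and we do not claim it as new. It extends by a transfer argument to the primes dividing no Schur index of $A$. It also extends to degrees which are large compared with the Schur indices, by Quillen's calculation of the $K$-theory of Severi--Brauer varieties \cite{Quillen2}. The difficulty lies in the remaining range, which is unbounded because the Schur indices of finite groups are unbounded. The closest results we know in that range are the calculation of the $K$-theory of division algebras over \emph{local} fields \cite{SY,HLL} and the results of Kahn and Levine \cite{KL} on $K_2$ for square-free index.

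Our strategy is as follows. Kahn and Levine filter the $K$-theory of a central simple algebra $B$ by motives $\Z_B(q)$, with $q\ge0$. We do not calculate these motives. We show instead that, in weight $q\ge1$, their failure to satisfy Galois descent is a local phenomenon, apart from one term in a harmless degree. In weight at least two this is a matter of cohomological dimension, for every motive. In weight one we use the Hasse principle conjectured by Kato and proved by Jannsen \cite{Jannsen}. It carries a reciprocity obstruction, which we cancel by multiplying with the Severi--Brauer variety of $B$. Local phenomena disappear in the fibre $\CC(\Lambda)$, and so its homotopy groups can be read from Galois cohomology.

For a number field $F$ and $j\ge1$, let $w_j(F)$ be the order of the finite cyclic group $H^0(F,\Q/\Z(j))$. Thus $w_1(F)$ is the number of roots of unity in $F$. If $F$ has $r_1$ real and $r_2$ complex places, let $d_j(F)=r_2$ for $j$ odd and $d_j(F)=r_1+r_2$ for $j$ even. An asterisk denotes the Pontryagin dual. Our main result is the following.

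\begin{theorem}\label{Main}
Let $\Lambda$ be a $\Z$-order in a semisimple rational algebra whose simple components have centres $F_1,\dots,F_k$. Then, for every $j\ge1$,
$$C_{2j-1}(\Lambda)\cong\prod_{i=1}^k\Big(\Z/w_j(F_i)\times\widehat\Z^{\,d_j(F_i)}\Big)
\quad\text{and}\quad
C_{2j}(\Lambda)\cong\prod_{i=1}^kH^1\big(F_i,\Q/\Z(-j)\big)^* .$$
\end{theorem}

For group rings the answer can be read from the character table. Let $R(G)$ be the group of virtual complex characters of $G$, with its action of $\Gal(\overline\Q/\Q)$.

\begin{corollary}\label{Groups}
Let $G$ be a finite group with $r$ real-valued irreducible characters and $c$ conjugate pairs of non-real ones. Let $j\ge1$ and $W_j=R(G)\otimes\Q/\Z(-j)$. Then
$$C_{2j-1}(\Z G)\cong H^0(\Q,W_j)^*\times\widehat\Z^{\,d}
\quad\text{and}\quad C_{2j}(\Z G)\cong H^1(\Q,W_j)^*,$$
where $d=c$ if $j$ is odd and $d=r+c$ if $j$ is even.
\end{corollary}

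For example, let $G$ be the direct product of the quaternion group of order $8$ and the cyclic group of order $7$. This is one of the groups left undecided in \cite{CR}. Five simple components of $\Q G$ have centre $\Q$ and five have centre $\Q(\zeta_7)$. Hence $C_3(\Z G)\cong(\Z/24)^5\times(\Z/168)^5\times\widehat\Z^{20}$.

Combining Theorem~\ref{Main} with (\ref{LES}) we get the analogue of Oliver's formula in all degrees.

\begin{corollary}\label{Sha}
For $n\ge1$, let $N_n(\Lambda)$ be the group of elements of $\widehat K_n(\Lambda)$ which vanish in $\widehat K_n(\Lambda_p)$ for every $p\le\infty$.
\begin{enumerate}
\item $N_n(\Lambda)$ is the cokernel of a homomorphism from $\prod_{p\le\infty}\widehat K_{n+1}(\Lambda_p)$ to the $n$-th group of Theorem~\ref{Main}.
\item The odd part of $N_{2j-1}(\Lambda)$ is an epimorphic image of $\prod_i\Z/w_j(F_i)$.
\end{enumerate}
\end{corollary}

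We should say where these results stop. They concern the stable linear groups. They do not decide whether the congruence kernel of $\U(\Z G)$ itself is finite when $\Q G$ has an exceptional division component. Nor do they determine the infinite kernels of the exceptional matrix components. What we prove about those kernels is in Section~\ref{Appendix}: each is the closed normal closure of one element in the arithmetic completion. This extends a theorem of Prasad and Rapinchuk \cite{PR2} to division algebras.

\section{Notation and tools}\label{Tools}

We fix a prime $\ell$. If $F$ is a number field and $v$ is a place of $F$, then $F_v$ is the completion. For finite $v$, its valuation ring is $\OO_v$ and its residue field is $k_v$. We abbreviate $\mu_{\ell^r}^{\otimes q}$ to $\Z/\ell^r(q)$ in \'etale cohomology.

We write $\fib$ and $\cof$ for fibres and cofibres of maps of spectra, and $Z^\wedge_\ell=\holim_rZ/\ell^r$ for the $\ell$-completion of a spectrum $Z$. Complexes of abelian groups are regarded as spectra, with $H^i=\pi_{-i}$. A spectrum is \emph{$n$-truncated} if its homotopy groups vanish in degrees greater than $n$. This property is preserved by extensions and homotopy limits. Therefore
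\begin{equation}\label{Complete}
\text{if $Z$ is $\ell$-complete and $Z/\ell$ is $n$-truncated, then $Z$ is $n$-truncated.}
\end{equation}

Let $\FF$ be a presheaf of spectra on the small \'etale site of a scheme $T$. We denote by $\FF_\et(T)$ its hypercohomology in the sense of Thomason \cite{Thomason}, that is, the homotopy limit of the global sections of the Postnikov truncations of its sheafification. This is an exact functor of $\FF$, and it is $n$-truncated if the stalks of $\FF$ are. If $T$ is the spectrum of a field and $\FF$ is a complex, then $\FF_\et(T)$ is the product total complex of the continuous Galois cochains with values in the stalk.

For a ring $R$, let $K(R)$ be the non-connective $K$-theory spectrum and $L(R)$ its $K(1)$-localization at $\ell$. The spectrum $L(R)$ is $\ell$-complete. Modulo $\ell$, this localization is exact and commutes with direct sums. We set
$$D(R)=\cof\big(K(R)^\wedge_\ell\to L(R)\big).$$
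If $v\nmid\ell$ is a finite place, then Quillen's calculation \cite{Quillen1} and rigidity \cite{Suslin,Gabber} show that
\begin{equation}\label{Finite}
D(\OO_v)\simeq D(k_v),\quad\text{and}\quad D(k_v)/\ell\ \text{ is $(-1)$-truncated.}
\end{equation}

The next theorem is Thomason's descent theorem \cite{Thomason}, in the general form of Clausen and Mathew \cite[Theorem~1.3]{CM}, which allows real places and coefficients in an algebra. The stalks are given by rigidity. The algebra does not twist the homotopy sheaves, because two local splittings differ by a line bundle; see \cite{Antieau}.

\begin{theorem}\label{Descent}
Let $R$ be a number field, a ring of $S$-integers, a completion $F_v$ or a ring $\OO_v$, and assume that $\ell$ is invertible in $R$. Let $\B$ be an Azumaya $R$-algebra and $r\ge1$. Then $R'\mapsto L(\B\otimes_RR')/\ell^r$ is a sheaf on the small \'etale site of $R$, and it is the limit of its Postnikov tower. Its homotopy sheaves are $\Z/\ell^r(q)$ in degree $2q$, for $q\in\Z$, and zero in odd degrees. On stalks, $K(\B\otimes_R-)/\ell^r$ is its connective cover.
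\end{theorem}

Let $F$ be a number field and let $\DM(F)$ be Voevodsky's category of effective motivic complexes over $F$, with no boundedness condition \cite{MVW}. We use the following standard facts. The category $\DM(F)$ is generated, under shifts, cones and direct sums, by the motives $M(Y)$ of the connected smooth projective varieties $Y$. For a field $E\supseteq F$, let $\Gamma(E,M)$ be the stalk of $M$ at $\Spec E$. This functor is exact, commutes with direct sums and factors through the tensor functor $\DM(F)\to\DM(E)$. The sections of a cohomology sheaf of $M$ over a smooth connected scheme inject into the generic stalk. In particular, $M=0$ if $\Gamma(E,M)=0$ for every $E$. If $Y$ is smooth and projective of dimension $d$, then duality and the cancellation theorem \cite{Voevodsky1} give
\begin{equation}\label{Duality}
\Gamma(E,M(Y)\otimes M)\simeq R\Gamma(Y_E,M(d))[2d],
\end{equation}
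naturally in $E$. Finally, let $\epsilon$ be the projection from the \'etale site to the Zariski site of a smooth variety. By the norm residue theorem \cite{Voevodsky2},
\begin{equation}\label{BL}
\Z(m)/\ell\simeq\tau_{\le m}R\epsilon_*\Z/\ell(m).
\end{equation}

\begin{theorem}[Kahn--Levine \cite{KL}]\label{KahnLevine}
Let $B$ be a central simple $F$-algebra. There is a homotopy invariant subsheaf with transfers $\Z_B\subseteq\Z$ whose value on a field $E\supseteq F$ is $\ind(B\otimes_FE)\Z$. The presheaf $K^B\colon T\mapsto K(T;B)$ on smooth $F$-schemes has a tower
$$\cdots\to f_2\to f_1\to f_0=K^B$$
whose layers $s_q=\cof(f_{q+1}\to f_q)$ are the Eilenberg--Mac Lane spectra of the motives $\Z_B(q)[2q]$. On every field, the connectivity of $f_q$ tends to infinity with $q$.
\end{theorem}

Let $Y$ be a smooth variety of pure dimension $d$ over a field $E$ of characteristic zero. The \emph{Kato complex} $\KC(Y)$ has, in homological degree $a$, the term
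$$\bigoplus_{\dim y=a}H^{a+2}\big(E(y),\Z/\ell(a+1)\big).$$
It is the complex of global sections of the Bloch--Ogus resolution \cite{BO} of the sheaf $R^{d+2}\epsilon_*\Z/\ell(d+1)$.

\begin{theorem}[Jannsen \cite{Jannsen}]\label{Jannsen}
Let $Y$ be a connected smooth projective variety over a number field $F$. Restriction defines a map $\KC(Y)\to\bigoplus_v\KC(Y_{F_v})$, where $v$ runs through all places. It is bijective on homology in positive degrees, and the sum of the local invariants gives an exact sequence
$$0\to H_0\KC(Y)\to\bigoplus_vH_0\KC(Y_{F_v})\to\Z/\ell\to0 .$$
\end{theorem}

The last map is surjective on the summand of each finite place, since it is surjective on the $\ell$-torsion of the Brauer group of any closed point.

The sheaves $\HH^s=R^s\epsilon_*\Z/\ell(m)$ with $s>d+2$ are simpler. They vanish on $Y_{F_v}$ if $v$ is not real. Moreover,
\begin{equation}\label{Real}
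H^c(Y,\HH^s)\longrightarrow\prod_{v\text{ real}}H^c(Y_{F_v},\HH^s)\quad\text{is bijective for }s>d+2 .
\end{equation}
Indeed, for odd $\ell$ both sides vanish. For $\ell=2$, both sides are the cohomology of the real spectrum, which is $\prod_vH^c(Y(F_v),\Z/2)$ \cite[\S19]{Scheiderer}.

\section{The Hasse principle}\label{Hasse}

In this section and the next one, $F$ is a number field and $B$ is a central simple $F$-algebra. We fix a finite set $S$ of places containing the archimedean ones and those at which $B$ does not split.

For $M\in\DM(F)$ and a field $E\supseteq F$, let $\Gamma_\et(E,M)$ be the hypercohomology of the restriction of $M$ to the small \'etale site of $E$. We define
$$Q(E,M)=\cof\big(\Gamma(E,M/\ell)\to\Gamma_\et(E,M/\ell)\big),$$
$$\Phi(M)=\fib\Big(Q(F,M)\to\prod_{v\in S}Q(F_v,M)\Big).$$
So $Q$ measures the failure of Galois descent, and $\Phi$ measures the part of that failure which is not explained by the places in $S$. Both are exact functors of $M$.

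We first calculate $Q$ on the generators. The fact that Kato homology measures the difference between the motivic and the \'etale theory is well known; see for example \cite{KS}.

\begin{lemma}\label{Generators}
Let $Y$ be smooth and projective of dimension $d$, and let $q\ge0$. Then, naturally in $E$,
\begin{align*}
\Gamma_\et(E,M(Y)(q)/\ell)&\simeq R\Gamma_\et\big(Y_E,\Z/\ell(d+q)\big)[2d],\\
Q(E,M(Y)(q))&\simeq R\Gamma\big(Y_E,\tau_{>d+q}R\epsilon_*\Z/\ell(d+q)\big)[2d].
\end{align*}
\end{lemma}

\begin{proof}
By (\ref{Duality}) and (\ref{BL}), there is a natural map
$$\Gamma(E,M(Y)(q)/\ell)\to R\Gamma_\et\big(Y_E,\Z/\ell(d+q)\big)[2d]$$
whose cofibre is the right hand side of the second formula. If $E$ is algebraically closed then $R^s\epsilon_*\Z/\ell(d+q)=0$ for $s>d$, and so the map is an equivalence. Its target satisfies Galois descent in $E$. This gives the first formula, and the second follows.
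\end{proof}

When $\ell=2$ and $F$ has a real place, $Q(F,-)$ need not commute with direct sums. This problem disappears on passing to $\Phi$.

\begin{lemma}\label{Sums}
The functor $\Phi$ commutes with direct sums.
\end{lemma}

\begin{proof}
The stalk functors commute with direct sums. So it is enough to consider the fibre of $\Gamma_\et(F,M/\ell)\to\prod_{v\in S}\Gamma_\et(F_v,M/\ell)$.

Fix embeddings $\overline F\subseteq\overline F_v$. The map $\Gamma(\overline F,M/\ell)\to\Gamma(\overline F_v,M/\ell)$ is an equivalence for $M=M(Y)$, by Lemma~\ref{Generators} and the invariance of \'etale cohomology under extension of algebraically closed fields. Hence it is an equivalence for every $M$. The fibre in question is therefore $P(N)$, where $N=\Gamma(\overline F,M/\ell)$ and
$$P(N)=\fib\Big(R\Gamma(F,N)\to\prod_{v\in S}R\Gamma(F_v,N)\Big).$$

Suppose that $N$ is a single discrete torsion Galois module. Then $H^i(F,N)\cong\prod_{v\text{ real}}H^i(F_v,N)$ for $i\ge3$ \cite[I.4.10]{Milne}, and the other completions have cohomological dimension at most two. Thus $P(N)$ has cohomology only in degrees $0,\dots,3$. For a general complex $N$, the definition of hypercohomology gives $P(N)=\holim_tP(\tau_{\ge-t}N)$, and by the previous bound this tower is eventually constant in each degree. It follows that
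$$H^iP(N)\cong H^iP(\tau_{\le i}\tau_{\ge i-4}N).$$
Galois cohomology commutes with direct sums of uniformly bounded complexes, and the lemma follows.
\end{proof}

For $v\notin S$, the composite $\Phi(M)\to Q(F,M)\to Q(F_v,M)$ is natural in $M$. These maps define
$$\rho^i_M\colon H^i\Phi(M)\to\prod_{v\notin S}H^iQ(F_v,M).$$

\begin{lemma}\label{Projective}
Let $Y$ be a connected smooth projective variety over $F$.
\begin{enumerate}
\item If $q\ge2$, then $\Phi(M(Y)(q))=0$, and $Q(F_v,M(Y)(q))=0$ for every finite place $v$.
\item For $M=M(Y)(1)$, the map $\rho^i_M$ is injective and its image is contained in $\bigoplus_{v\notin S}H^iQ(F_v,M)$. The index of the image in this direct sum is $\ell$ if $i=2$, and $1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=\dim Y$. We use the second formula of Lemma~\ref{Generators}. The sheaves $\HH^s$ with $s>d+2$ vanish over the non-real completions. By (\ref{Real}) and the hypercohomology spectral sequence, the complex $\tau_{>t}R\epsilon_*\Z/\ell(d+q)$ contributes nothing to $\Phi$ when $t\ge d+2$. This proves (1).

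For $q=1$ only the sheaf $\HH^{d+2}$ remains. Therefore
$$\Phi(M)\simeq\fib\Big(\KC(Y)\to\bigoplus_{v\in S}\KC(Y_{F_v})\Big)
\quad\text{and}\quad Q(F_v,M)\simeq\KC(Y_{F_v})\ \ (v\notin S),$$
where homological degree $a$ is placed in cohomological degree $2-a$. Under these identifications $\rho_M$ is induced by the restriction map
$$\Phi(M)\to\bigoplus_{v\notin S}\KC(Y_{F_v}).$$
The cofibre of this map is the cofibre of $\KC(Y)\to\bigoplus_v\KC(Y_{F_v})$, with the sum over all places. By Theorem~\ref{Jannsen}, it is $\Z/\ell$ placed in cohomological degree $2$. The places outside $S$ already map onto this group, so (2) follows from the long exact sequence.
\end{proof}

\begin{proposition}\label{Principle}
Let $X$ be the Severi--Brauer variety of $B$, and let $M\in\DM(F)$.
\begin{enumerate}
\item $\Phi(M(q))=0$ for every $q\ge2$.
\item The map $M(X)\to\Z$ induces an equivalence $\Phi\big((M\otimes M(X))(1)\big)\simeq\Phi(M(1))$.
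\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{Sums} we may assume that $M=M(Y)$, with $Y$ connected, smooth and projective. Then (1) is part of Lemma~\ref{Projective}.

We prove (2). Let $M'=M(Y\times X)$. As $X$ is geometrically connected, $Y\times X$ is connected, and so Lemma~\ref{Projective}(2) applies to both $M(1)$ and $M'(1)$. If $v\notin S$, then $X_{F_v}$ is a projective space. Hence, over $F_v$, the motive $M'(1)$ is the direct sum of $M(1)$ and of some motives $M(Y)(1+a)[2a]$ with $a\ge1$. By Lemma~\ref{Projective}(1), the projection induces a bijection
$$\bigoplus_{v\notin S}H^iQ(F_v,M'(1))\longrightarrow\bigoplus_{v\notin S}H^iQ(F_v,M(1)).$$
By naturality, it maps the image of $\rho^i_{M'(1)}$ into the image of $\rho^i_{M(1)}$. These two subgroups have the same finite index, so they correspond to each other. Since both maps $\rho^i$ are injective, $H^i\Phi(M'(1))\to H^i\Phi(M(1))$ is bijective.
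\end{proof}

\begin{proposition}\label{Twisted}
We have $\Phi(\Z_B(q))=0$ for $q\ge2$. The complex $\Phi(\Z_B(1))$ has cohomology only in degree $2$.
\end{proposition}

\begin{proof}
The first statement is a case of Proposition~\ref{Principle}(1).

Let $N=\Z/\Z_B$ and $e=\dim X$. We claim that $N\otimes M(X)=0$. If a field $E'$ splits $B$, then $N$ vanishes on all extensions of $E'$. Hence $N$, and with it $N(e)$, becomes zero in $\DM(E')$. Now let $E\supseteq F$ be any field. The function field of every connected scheme \'etale over $X_E$ splits $B$. Thus the cohomology sheaves of $N(e)$ vanish on $X_E$, and (\ref{Duality}) gives $\Gamma(E,N\otimes M(X))=0$. This proves the claim.

By Proposition~\ref{Principle}(2), $\Phi(N(1))=0$. Therefore $\Phi(\Z_B(1))\simeq\Phi(\Z(1))$. For $v\notin S$, the complex $Q(F_v,\Z(1))$ is $H^2(F_v,\Z/\ell(1))$ placed in degree $2$. The second statement now follows from Lemma~\ref{Projective}(2), applied to $Y=\Spec F$.
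\end{proof}

\section{Descent}\label{SectionDescent}

We now pass from motives to $K$-theory, first for the algebra $B$ and then for an order in it.

\begin{proposition}\label{Algebra}
The spectrum
$$\Psi=\fib\Big(D(B)\to\prod_{v\in S}D(B\otimes_FF_v)\Big)$$
is $0$-truncated.
\end{proposition}

\begin{proof}
For a presheaf of spectra $\FF$ on smooth $F$-schemes and a field $E\supseteq F$, let $\FF(E)$ be the stalk. Set
$$\widehat Q(E,\FF)=\cof\big(\FF(E)\to\FF_\et(E)\big)^\wedge_\ell,\qquad
\widehat\Phi(\FF)=\fib\Big(\widehat Q(F,\FF)\to\prod_{v\in S}\widehat Q(F_v,\FF)\Big).$$
If $\FF$ is the Eilenberg--Mac Lane spectrum of a motive $M$, then $\widehat\Phi(\FF)/\ell=\Phi(M)$. We apply the exact functor $\widehat\Phi$ to the tower of Theorem~\ref{KahnLevine}.

The connectivity of $f_q$ on $E$ and on $\overline E$ tends to infinity. Hence $\holim_qf_q(E)=0$. Also, each Postnikov truncation of the \'etale sheafification of $f_q$ vanishes for large $q$, so that $\holim_q(f_q)_\et(E)=0$. Therefore $\holim_q\widehat\Phi(f_q)=0$.

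By Proposition~\ref{Twisted}, $\widehat\Phi(s_q)=0$ for $q\ge2$. So the tower $\widehat\Phi(f_q)$ is constant from $q=2$ on, and $\widehat\Phi(f_2)=0$. By the same proposition, $\widehat\Phi(s_1)/\ell=\Phi(\Z_B(1))[2]$ is concentrated in degree $0$. Thus $\widehat\Phi(s_1)$ is $0$-truncated, by (\ref{Complete}).

In weight zero, $\widehat Q(E,s_0)$ is the cofibre of
$$\ind(B\otimes_FE)\Z_\ell\longrightarrow\holim_rR\Gamma(E,\Z/\ell^r).$$
Both terms are $0$-truncated, and on $\pi_0$ the map is the inclusion into $\Z_\ell$. Hence $\widehat Q(E,s_0)$ is $0$-truncated, and so is $\widehat\Phi(s_0)$. We conclude that $\widehat\Phi(K^B)$ is $0$-truncated.

It remains to compare $\widehat\Phi(K^B)$ with $\Psi$. Let $E$ be $F$ or one of its completions. By Theorem~\ref{Descent}, the map $K(B\otimes_FE)^\wedge_\ell\to L(B\otimes_FE)$ factors naturally through a map
$$K^B_\et(E)^\wedge_\ell\to L(B\otimes_FE).$$
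Modulo $\ell$, the cofibre of the latter is the hypercohomology of a sheaf with $(-2)$-truncated stalks. So this cofibre is $(-2)$-truncated. Therefore $\widehat\Phi(K^B)\to\Psi$ has a $(-2)$-truncated cofibre, and the proposition follows.
\end{proof}

From now on we assume that $S$ also contains the places above $\ell$, and that $\B$ is an Azumaya algebra over the ring $\OO_S$ of $S$-integers with $\B\otimes F=B$. We set $R_v=F_v$ for $v\in S$ and $R_v=\OO_v$ for $v\notin S$, and $\B_v=\B\otimes_{\OO_S}R_v$. For $v\notin S$, the algebra $\B_v$ is a matrix ring over $\OO_v$. Let
$$\CC_K=\fib\Big(K(\B)^\wedge_\ell\to\prod_vK(\B_v)^\wedge_\ell\Big),\qquad
\CC_L=\fib\Big(L(\B)\to\prod_vL(\B_v)\Big),$$
where $v$ runs through all the places of $F$.

\begin{proposition}\label{Order}
The map $\pi_n\CC_K\to\pi_n\CC_L$ is bijective for every $n\ge1$.
\end{proposition}

\begin{proof}
It is enough to prove that its cofibre, which is the fibre of $D(\B)\to\prod_vD(\B_v)$, is $0$-truncated.

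Localization, d\'evissage and Morita invariance \cite{Quillen2} give a fibre sequence
$$\bigoplus_{v\notin S}K(k_v)\to K(\B)\to K(B).$$
Hence the fibre of $D(\B)/\ell\to D(B)/\ell$ is $\bigoplus_{v\notin S}D(k_v)/\ell$. By (\ref{Finite}) and (\ref{Complete}), the fibre of $D(\B)\to D(B)$ is $(-1)$-truncated. Together with Proposition~\ref{Algebra}, this shows that
$$\Psi'=\fib\Big(D(\B)\to\prod_{v\in S}D(\B_v)\Big)$$
is $0$-truncated. The spectrum we are interested in is the fibre of a map from $\Psi'$ to $\prod_{v\notin S}D(\B_v)$. This product is $(-1)$-truncated, again by (\ref{Finite}) and (\ref{Complete}). The result follows.
\end{proof}

\section{Calculation}\label{Calculation}

We keep the notation of the previous section and set $U=\Spec\OO_S$. For a finite set $V$ of closed points of $U$, let
$$P_{V,r}(q)=\fib\Big(R\Gamma(U,\Z/\ell^r(q))\to\prod_{v\in S\cup V}R\Gamma(R_v,\Z/\ell^r(q))\Big).$$
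By excision, this is the cohomology with compact support of $U\setminus V$, formed with ordinary cohomology at the archimedean places. Its cohomology groups are finite, and $H^0=0$. In degrees $i\ge2$ they agree with the groups formed with Tate cohomology at the archimedean places. Artin--Verdier duality \cite[II.2, II.3]{Milne} then gives
\begin{equation}\label{AV}
H^iP_{V,r}(q)\cong H^{3-i}\big(U\setminus V,\Z/\ell^r(1-q)\big)^*\qquad(i\ge2),
\end{equation}
compatibly with increasing $V$ and $r$. In particular, $P_{V,r}(q)$ has cohomology only in degrees $1$, $2$ and $3$. We write
$$H^i_c(q)=\varprojlim_{V,r}H^iP_{V,r}(q).$$

\begin{lemma}\label{Galois}
Let $j\ge1$. Then
\begin{enumerate}
\item $H^3_c(j+1)\cong H^0(F,\Q_\ell/\Z_\ell(-j))^*\cong\Z_\ell/w_j(F)$;
\item $H^2_c(j+1)\cong H^1(F,\Q_\ell/\Z_\ell(-j))^*$;
\item the connecting map $\prod_{v\mid\infty}H^0(F_v,\Z_\ell(j))\to H^1_c(j)$ is bijective, and so $H^1_c(j)\cong\Z_\ell^{d_j(F)}$.
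\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) follow by passing to the limit in (\ref{AV}). For (1), note that the twists by $j$ and by $-j$ have the same number of invariants.

Inverse limits of finite groups are exact. Hence there is an exact sequence
\begin{multline*}
H^0(U,\Z_\ell(j))\to\prod_vH^0(R_v,\Z_\ell(j))\to H^1_c(j)\\
\to H^1(U,\Z_\ell(j))\to\prod_vH^1(R_v,\Z_\ell(j)).
\end{multline*}
Let $\chi$ be the $j$-th power of the $\ell$-adic cyclotomic character. It is non-trivial on $\pi_1(U)$ and on the decomposition group of every finite place. So the first term vanishes, and only the archimedean places contribute to the second. Each complex place contributes $\Z_\ell$, and so does each real place when $j$ is even.

To prove (3) it remains to see that the last map is injective. Let $c\colon\pi_1(U)\to\Z_\ell(j)$ be a continuous cocycle whose class is in the kernel. Then
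$$c(\sigma)\in(\chi(\sigma)-1)\Z_\ell$$
for every Frobenius element $\sigma$. This is a closed condition on $\sigma$, so by Chebotarev's theorem it holds for all $\sigma$. In particular $c$ vanishes on $\ker\chi$, and therefore it factors through the abelian group $\chi(\pi_1(U))$. The cocycle relation now gives
$$(\chi(\tau)-1)c(\sigma)=(\chi(\sigma)-1)c(\tau)\qquad\text{for all }\sigma,\tau .$$
Choose $\tau$ with $\chi(\tau)\ne1$ and write $c(\tau)=(\chi(\tau)-1)m$. Then $c(\sigma)=(\chi(\sigma)-1)m$ for all $\sigma$, so $c$ is a coboundary.
\end{proof}

\begin{proposition}\label{Local}
For every $j\ge1$ we have $\pi_{2j}\CC_L\cong H^2_c(j+1)$, and there is a split exact sequence
\begin{equation}\label{Odd}
0\to H^3_c(j+1)\to\pi_{2j-1}\CC_L\to H^1_c(j)\to0 .
\end{equation}
\end{proposition}

\begin{proof}
The spectrum $\CC_L$ is the homotopy limit, over $V$ and $r$, of
$$\CC_{V,r}=\fib\Big(L(\B)/\ell^r\to\prod_{v\in S\cup V}L(\B_v)/\ell^r\Big).$$
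By Theorem~\ref{Descent}, the Postnikov towers of the sheaves involved express $\CC_{V,r}$ as the limit of a tower whose $q$-th stage is $2q$-truncated and whose layers are the complexes $P_{V,r}(q)[2q]$. The $q$-th layer has homotopy groups only in degrees $2q-3$, $2q-2$ and $2q-1$. Consequently only finitely many layers contribute to each degree, and all the connecting maps vanish. This gives $\pi_{2j}\CC_{V,r}\cong H^2P_{V,r}(j+1)$ and an exact sequence
$$0\to H^3P_{V,r}(j+1)\to\pi_{2j-1}\CC_{V,r}\to H^1P_{V,r}(j)\to0,$$
both natural in $V$ and $r$. All these groups are finite, so we may pass to the limit. The sequence (\ref{Odd}) splits because $H^1_c(j)$ is a free $\Z_\ell$-module, by Lemma~\ref{Galois}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
The spectrum $\CC(\Lambda)$ is the product of its $\ell$-completions, so we may treat one prime $\ell$ at a time. Choose a positive integer $s$, divisible by $\ell$, such that
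$$\Lambda[1/s]=\B_1\times\cdots\times\B_k,$$
where $\B_i$ is an Azumaya algebra over the ring of $S_i$-integers of $F_i$, and $S_i$ consists of the archimedean places and those dividing $s$. The arithmetic square
$$\begin{array}{ccc}
K(\Lambda)&\longrightarrow&K(\Lambda[1/s])\\
\downarrow&&\downarrow\\
\prod_{p\mid s}K(\Lambda_p)&\longrightarrow&\prod_{p\mid s}K(\Lambda_p[1/s])
\end{array}$$
is homotopy cartesian \cite[V.7]{Weibel}. For the remaining $p\le\infty$, the map $\Lambda\to\Lambda_p$ factors through $\Lambda[1/s]$. Hence $\CC(\Lambda)^\wedge_\ell$ is the product of the spectra $\CC_K$ associated with $\B_1,\dots,\B_k$. Their homotopy groups in positive degrees are given by Proposition~\ref{Order}, Proposition~\ref{Local} and Lemma~\ref{Galois}. Taking the product over $\ell$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Groups}]
The simple components of $\Q G$ correspond to the Galois orbits of irreducible characters, and their centres $F_i$ are the character fields. So $R(G)$ is the direct sum of the modules induced from the trivial modules of the groups $\Gal(\overline\Q/F_i)$. By Shapiro's lemma, $H^a(\Q,W_j)\cong\prod_iH^a(F_i,\Q/\Z(-j))$. The fields $F_i$ have altogether $r$ real places and $c$ complex places. Now apply Theorem~\ref{Main}.
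\end{proof}

\begin{proof}[Proof of Corollary~\ref{Sha}]
Statement (1) follows from (\ref{LES}). For (2), let $\ell$ be odd, let $\B=\B_i$ and let $v$ be archimedean. The Galois group of $F_v$ has order prime to $\ell$. By a transfer argument and Suslin's theorem \cite{Suslin},
$$\pi_{2j}K(\B_v)^\wedge_\ell=\pi_{2j}L(\B_v)=H^0(F_v,\Z_\ell(j)).$$
The towers in the proof of Proposition~\ref{Local} are compatible with the boundary maps. Hence, by Lemma~\ref{Galois}(3), the archimedean factors in (\ref{LES}) map onto the quotient $H^1_c(j)$ in (\ref{Odd}). So the $\ell$-part of $N_{2j-1}(\Lambda)$ is an epimorphic image of the product of the groups $H^3_c(j+1)\cong\Z_\ell/w_j(F_i)$.
\end{proof}

\section{Appendix: the ordinary congruence kernel}\label{Appendix}

This section is independent of the preceding ones. Let $B$ be a central simple algebra over a number field $F$ which is neither a field nor a totally definite quaternion algebra. Let $\widehat H$ be the completion of $H=\SL_1(B)$ in the topology defined by its arithmetic subgroups, and let $C\unlhd\widehat H$ be the congruence kernel. It is a profinite group with countably many open subgroups, because arithmetic groups are finitely generated.

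When $B$ is not a division algebra, Prasad and Rapinchuk \cite[Theorem~D]{PR2} proved, using unipotent elements, that $C$ is the closed normal closure of one element up to a finite cyclic quotient. A measure argument removes both the hypothesis and the finite quotient.

\begin{theorem}
There is $c\in C$ whose closed normal closure in $\widehat H$ is $C$.
\end{theorem}

\begin{proof}
The Margulis--Platonov conjecture holds for $H$ \cite{SS}, so we may use the following two known facts. First, if $N\le C$ is closed and normal in $\widehat H$ and $C/N$ is finite, then $C/N$ is central in $\widehat H/N$ \cite[\S2]{PR2}. Second, let $C_0$ be the closure of the commutator subgroup $(C,\widehat H)$. Then $C/C_0$ is dual to the metaplectic kernel, and so it is finite and cyclic \cite{PR1}.

For an open subgroup $W$ of $C$, let $W_0$ be its core in $\widehat H$. The cores of infinite index in $C$ form a countable family of sets of Haar measure zero. Hence there is $c\in C$ which generates $C/C_0$ and lies in none of them. Let $N$ be the closed normal closure of $c$ in $\widehat H$, and let $W$ be an open subgroup of $C$ containing $N$. Then $c\in W_0$, so $W_0$ has finite index in $C$. By the first fact, $C_0\subseteq W_0$, and therefore $W_0=C$. As $N$ is the intersection of the open subgroups of $C$ containing it, $N=C$.
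\end{proof}

\end{document}
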